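# Hankel Squares That Are Integrable Operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Airy and Bessel kernels of random matrix theory are both integrable operators and squares of Hankel operators. Blower gave sufficient conditions, in terms of differential equations, for these two structures to occur together. This paper gives necessary and sufficient conditions. No differential equation or smoothness is assumed, the numerator may have any finite rank, and the denominator may be $p(x)-p(y)$ for an unknown measurable function $p$. Apart from operators of finite rank, there are exactly three families: rational, trigonometric and elliptic. The kernels of Tracy–Widom type are listed explicitly. It follows that the soft and hard edges give the only simply translation-invariant subspaces of $L^2(\mathbf R)$ whose projections have continuous real Tracy–Widom kernels.

## 1. Introduction

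The kernels at the soft and hard edges of unitary ensembles carry two algebraic structures, and our aim is to find all kernels that carry both. The first is that of a Hankel product
$$W(x,y)=\int_0^\infty\phi(x+t)\psi(y+t)\,dt\qquad(x,y>0).\tag{1.1}$$
This is the kernel of $\Gamma_\phi\Gamma_\psi$, where $\Gamma_\phi$ has kernel $\phi(x+y)$. The second is the form
$$W(x,y)=\frac{A(x)B(y)-A(y)B(x)}{p(x)-p(y)}.\tag{1.2}$$
Tracy and Widom [19, 20] found both structures for $\phi=\psi=\mathrm{Ai}$ with $p=x$, and for $\phi=\psi=e^{-x}J_\nu(e^{-x})$ with $p=e^{-2x}$.

*Earlier work.* Blower [3, Proposition 2.2] gave a general mechanism for $p=x$. If $\mathrm{col}[A,B]$ solves a trace-free system whose coefficients are linear and satisfy a sign condition, then (1.2) is a sum of two Hankel squares, and under a rank condition it is one square. He extended this to systems with a pole and to multiplicative Hankel operators in [4], and to coefficients that are monotone in Loewner's sense in [6]. Numerators of higher rank, in the sense of [12], are known for particular products [14, 15, 22].

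These results start from a differential equation and a prescribed $p$. Bothner [8] developed a theory of (1.1) that avoids (1.2), motivated by examples where no integrable form is available. Apart from individual counterexamples such as [4, §2.5], we know of no earlier necessary conditions.

**Definition.** A *variable* is a measurable complex function $p$ whose level sets are null. A kernel $W$ is *integrable in $p$* if, for some measurable $f_j$ and $g_j$,
$$(p(x)-p(y))W(x,y)=\sum_{j=1}^s f_j(x)g_j(y)\quad\text{almost everywhere.}\tag{1.3}$$
A *Tracy–Widom kernel* is one of the form (1.2) with $A,B,p$ real and measurable and $p$ injective.

**Definition.** Let $\partial=d/dx$, and let $\mathcal E$ be the space of exponential polynomials. For a rational function $R=P/Q$, we write $u\equiv R(\partial)v$ when $Q(\partial)u-P(\partial)v\in\mathcal E$.

*The classification.* If $\phi$ or $\psi$ belongs to $\mathcal E$, then (1.1) has finite rank and is integrable in every variable. Theorem 2.1 settles the remaining case. For real $\phi=\psi$, it says that $W$ is integrable in some variable precisely when $\phi$ is real analytic and belongs to one column of the following table. Here $R$ is rational, and $\phi_0$ belongs to an explicit class of quasi-periodic functions with simple poles.

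| | Rational | Trigonometric | Elliptic |
|---|---|---|---|
| Variables | $\mathbf C(x)$ | $\mathbf C(e^{cx})$ | elliptic functions |
| Equation | $x\phi\equiv R(\partial)\phi$ | $e^{cx}\phi\equiv R(\partial)\phi$ | $\phi\equiv R(\partial)\phi_0$ |
| Symmetry | $R(z)=R(-z)$ | $R(z)=R(c-z)$ | $R(z)R(-z)=1$ |
| Example | $\mathrm{Ai}(x)$ | $e^{-x}J_\nu(e^{-x})$ | $e^{-x}\,\mathrm{dn}\,x$ |
| Rank $s=2$ occurs | yes | yes | no |

Section 2 treats the variables $x$ and $e^{cx}$, and section 3 proves that analyticity is automatic. In section 4 we show that only three fields of variables can occur, and in section 5 we solve the elliptic case. Section 6 lists the Tracy–Widom kernels and gives a converse to Blower's criterion for sums of squares.

*Soft and hard edges.* In [3, Theorems 4.4 and 5.4], the edge subspaces are described through invariance under translations and under a second, explicitly given, unitary group. In section 7 we characterize them without specifying either the second group or the variable.

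*Scope.* For non-symmetric products in an unknown variable, we assume that $W$ is real analytic. For sums of several squares, we treat only (1.2) with $p=x$.

## 2. Integrable Hankel products and Kronecker's theorem

In this section we state the main theorem and deal with the two elementary variables. Throughout, $\phi$ and $\psi$ are square integrable on $(\varepsilon,\infty)$ for each $\varepsilon>0$. Then $W$ of (1.1) is continuous. With $\delta=\partial_x+\partial_y$, it satisfies the identities used in [19, 3]:
$$\delta W=-\phi\otimes\psi,\qquad W(x+t,y+t)\to0\quad(t\to\infty).\tag{2.1}$$
A kernel has rank at most $s$ when all its minors of order $s+1$ vanish, so a bound on the rank passes to limits.

**Definition.** Given a lattice $\Lambda\subset\mathbf C$, let $\mathcal M$ be the space of meromorphic functions on $\mathbf C$ whose $\Lambda$-translates span a finite-dimensional space. Let $\mathcal B_a$ consist of those members of $\mathcal M$ whose poles are simple and lie in $a+\Lambda$. Lemma 5.1 describes $\mathcal B_a$ explicitly.

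**Theorem 2.1.** *Suppose that $\phi,\psi\notin\mathcal E$, and that either $\phi=\psi$ is real or $W$ is real analytic. Then $W$ is integrable in some variable if and only if $\phi$ and $\psi$ are real analytic and one of the following holds for some rational function $R$:*

*(i) $x\phi\equiv R(\partial)\phi$ and $x\psi\equiv R(-\partial)\psi$;*

*(ii) $e^{cx}\phi\equiv R(\partial)\phi$ and $e^{cx}\psi\equiv R(c-\partial)\psi$, for some complex $c\ne0$;*

*(iii) $\phi\equiv R(\partial)\phi_0$ and $\psi\equiv R(-\partial)^{-1}\psi_0$, for some $\Lambda$, some $a$ and some $\phi_0,\psi_0\in\mathcal B_a$.*

*Moreover, the variables in which $W$ is integrable are then, up to null sets, the non-constant elements of a single field. This field is $\mathbf C(x)$, $\mathbf C(e^{cx})$ or the field of elliptic functions for $\Lambda$, and accordingly (i), (ii) or (iii) holds.*

We use two spaces of functions. One is the space $\mathcal D'$ of distributions on $(0,\infty)$. The other, $F$, consists of functions that are holomorphic just above the positive axis and continue analytically across it, except at a discrete set. We identify functions that agree near the axis. Thus $F$ is an integral domain that contains all functions meromorphic on $(0,\infty)$. On both spaces, every non-zero polynomial in $\partial$ is surjective.

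The following lemma is a form of Kronecker's theorem for Hankel products; compare [1, 9].

**Lemma 2.2.** *Let $\mathcal F$ be $\mathcal D'$ or $F$. Then $M=\mathcal F/\mathcal E$ is a vector space over $\mathbf C(\partial)$, and*
$$(\mathcal F\otimes\mathcal F)/\delta(\mathcal F\otimes\mathcal F)=M\otimes_{\mathbf C(z)}M,$$
*where $z$ acts as $\partial$ on the first factor and as $-\partial$ on the second. In particular, $W$ has infinite rank when $\phi,\psi\notin\mathcal E$.*

**Proof.** The left-hand side is $\mathcal F\otimes_{\mathbf C[z]}\mathcal F$. The module $\mathcal F$ is divisible and its torsion submodule is $\mathcal E$, so $\mathcal E\otimes\mathcal F$ and $\mathcal F\otimes\mathcal E$ vanish in this product. If $W$ has finite rank, then the class $[\phi\otimes\psi]$ is zero by (2.1), so one of the factors is zero in $M$. □

**Proposition 2.3.** *Let $\phi,\psi\notin\mathcal E$, with no regularity assumed. Then $W$ is integrable in $x$ if and only if (i) holds in $\mathcal D'$, and in $e^{cx}$ if and only if (ii) holds in $\mathcal D'$.*

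**Proof.** Let $U=(x-y)W$, or $U=(e^{c(x-y)}-1)W$. We claim that $U$ has finite rank if and only if $[\delta U]=0$. One implication is clear. For the other, suppose that $\delta U=\delta E$ with $E$ of finite rank. Then $U-E$ is invariant under simultaneous translation, so by (2.1) it equals $-\lim_{t\to\infty}E(x+t,y+t)$, which has finite rank.

In the two cases, $[\delta U]=0$ reads
$$[x\phi\otimes\psi]=[\phi\otimes y\psi],\qquad [e^{cx}\phi\otimes e^{-cy}\psi]=[\phi\otimes\psi].$$
Two elementary tensors over $\mathbf C(z)$ agree precisely when a scalar can be moved from one factor to the other. This gives (i). It also gives (ii), since $R(-\partial)e^{-cx}=e^{-cx}R(c-\partial)$. □

## 3. Analyticity of integrable Hankel squares

In this section we remove all smoothness assumptions for Hankel squares. The use of the implicit function theorem is in the spirit of the regularity theory for functional equations [13].

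**Lemma 3.1.** *Let $\phi=\psi\notin\mathcal E$ be real. If $W$ is integrable in some variable $p$, then $W$ is real analytic.*

**Proof.** Put $\phi_x=\phi(x+\cdot)\in L^2(0,\infty)$, so that $W(x,y)=\langle\phi_x,\phi_y\rangle$. If $W$ is analytic near $(x_0,x_0)$, then $x\mapsto\phi_x$ is analytic at $x_0$, since $\|\partial^k\phi_x\|^2=\partial_x^k\partial_y^kW(x,x)$. By applying backward shifts, we see that it is analytic on $[x_0,\infty)$. It therefore suffices to find such an $x_0$ in every interval $I$ near to zero.

*Continuity.* We may suppose that $\phi$ is not an exponential polynomial to the right of $I$. As $x$ runs over any subinterval, the $\phi_x$ then span an infinite-dimensional space, for otherwise $\phi$ would satisfy a differential equation with constant coefficients there. So $W$ has infinite rank on $I\times I$, and this persists when we shrink $I$.

Hence there is a bounded $\chi$, supported in a compact subset of $I$ on which $p$ and the $g_j$ of (1.3) are bounded, such that $\int\chi g_j=0$ for all $j$ and $W\chi\not\equiv0$ on $I$. Then
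$$p\,W\chi=W(p\chi),\tag{3.1}$$
where $W\chi$ and $W(p\chi)$ are continuous. After shrinking $I$, we can assume that $p$ is continuous and nowhere locally constant, and that either

(a) $\phi$ is analytic on $I$, or

(b) $\phi$ is analytic on no subinterval of $I$.

On $I\times I$ we write $(p(x)-p(y))W(x,y)=f(x)\cdot g(y)$, where $f,g:I\to\mathbf C^s$ are continuous and have linearly independent components.

*Test functions.* Choose points $x_i,y_j\in I$ such that $[W(x_i,y_j)]$ has rank at least $3s+3$ and the $g(y_j)$ span $\mathbf C^s$. By a small perturbation, arrange that $p(x_i)\neq p(y_j)$ for all $i,j$. Let $J$ be a small neighbourhood of the $y_j$.

Let $\Psi$ be the space of continuous functions on $J$ that are linear combinations of the distributions $\phi,\dots,\phi^{(s)}$. The space $\mathcal G=\mathrm{span}\{g_j\}+\Psi+p\Psi$ has dimension at most $3s+2$. Hence $W(x,\cdot)|_J\notin\mathcal G$ for all $x$ near to one of the $x_i$. For such $x$, and $\chi\in C_c^\infty(J)$, put
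$$G^\chi(z)=\int\frac{g(y)\chi(y)}{z-p(y)}\,dy,\qquad w_\chi(x)=W\chi(x)=f(x)\cdot G^\chi(p(x)).$$
By (2.1),
$$w_\chi'=w_{\chi'}-\phi\int\phi\chi.\tag{3.2}$$

In case (a), let $\mathcal T_k=C_c^\infty(J)$ for all $k$. In case (b), let $\mathcal T_k$ be the annihilator of $\phi,\dots,\phi^{(k-1)}$ in $C_c^\infty(J)$. In both cases $\partial\mathcal T_{k+1}\subset\mathcal T_k$.

The subspaces $Y_k(z)=\{G^\chi(z):\chi\in\mathcal T_k\}$ of $\mathbf C^s$ decrease with $k$, and each has constant dimension for $z$ outside a discrete set. We choose $x_0$ near $x_i$ so that $z_0=p(x_0)$ avoids these sets for $k\le s+1$. We then choose $k\le s$ with $Y_k(z_0)=Y_{k+1}(z_0)$, and $\chi_1,\dots,\chi_d\in\mathcal T_{k+1}$ that give a basis of this space. Every $\chi\in\mathcal T_k$ has $G^\chi=\sum_j\lambda_j^\chi G^{\chi_j}$, with $\lambda^\chi$ holomorphic on a fixed disc about $z_0$. Thus
$$w_\chi=\lambda^\chi(p)\cdot w,\qquad w=(w_{\chi_1},\dots,w_{\chi_d}).\tag{3.3}$$

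*The differential equation.* There exists $\chi_0\in\mathcal T_{k+1}$ with $G^{\chi_0}(z_0)=0$ and
$$f(x_0)\cdot\partial_zG^{\chi_0}(z_0)=-\int\frac{W(x_0,y)}{z_0-p(y)}\chi_0(y)\,dy\neq0.$$
Otherwise $W(x_0,\cdot)/(z_0-p)$ would be a linear combination of the $g_j/(z_0-p)$ and of $\phi,\dots,\phi^{(k)}$, which would put $W(x_0,\cdot)$ in $\mathcal G$.

It follows that $\partial_z\lambda^{\chi_0}(z_0)\cdot w(x_0)\ne0$. By the implicit function theorem and (3.3), $p$ is a holomorphic function of $(w_{\chi_0},w)$ near $x_0$. Now (3.2) and (3.3) give an analytic system of differential equations for $(w_{\chi_0},w)$; the last term of (3.2) is analytic in case (a) and absent in case (b). So $p$ and all the $w_\chi$ with $\chi\in\mathcal T_k$ are analytic on one interval about $x_0$.

In case (b), the derivatives of $\phi$ are linearly independent on $J$, so $\mathcal T_{j-1}=\mathcal T_j+\partial\mathcal T_j$ for $j\ge1$. Also $w_{\chi'}=w_\chi'$ for $\chi\in\mathcal T_j$. By downward induction every $w_\chi$ is analytic near $x_0$, and then so is $\phi$, by (3.2). This is a contradiction.

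So (a) holds, and $Y_k(z_0)=\mathbf C^s$; hence $f$ is analytic near $x_0$. So is $g$, because $f(x)\cdot g(y)$ is antisymmetric. Finally we move $x_0$ slightly so that $p'(x_0)\neq0$. Then $W$ is analytic near $(x_0,x_0)$. □

**Corollary 3.2.** *Under the hypotheses of Theorem 2.1, if $W$ is integrable in $p$, then $\phi$ and $\psi$ are real analytic, and $p$ agrees almost everywhere with a meromorphic function on $(0,\infty)$.*

**Proof.** The kernel $W$ is analytic and has infinite rank, so we can apply (2.1) and (3.1). □

## 4. The field of variables

In this section we show that the variables form the function field of a Riemann surface on which $dx$ has no zeros. We assume that $\phi,\psi\notin\mathcal E$, and that $W$ is real analytic and integrable in some variable.

Let $L$ be the set of meromorphic functions $h$ on $(0,\infty)$ for which $N_h=(h(x)-h(y))W$ belongs to $F\otimes F$. The identities
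$$N_{gh}=g(x)N_h+N_gh(y),\qquad N_{1/h}=-\frac{N_h}{h(x)h(y)},\qquad N_{h'}=\delta N_h+(h(x)-h(y))\,\phi\otimes\psi\tag{4.1}$$
show that $L$ is a field which is closed under differentiation.

**Lemma 4.1.** *Let $p\in L$ be non-constant, and let $N_p$ have rank $s$.*

*(i) The field $L$ is a finite extension of $\mathbf C(p)$, and hence is the function field of a compact Riemann surface $C$.*

*(ii) There exist $r\geq2$ with $r[L:\mathbf C(p)]\le s$, a matrix $\mathbf A\in M_r(L)$, and columns $f,g\in F^r$, each with components independent over $L$, such that*
$$f'=\mathbf Af,\qquad g'=-\mathbf A^Tg,\qquad W=\kappa(x,y)\,g(y)^Tf(x)+E\quad(E\in F\otimes F).\tag{4.2}$$
*Here $\kappa$ is meromorphic on $C\times C$. It has a simple pole on the diagonal, where $\kappa\sim1/(x-y)$, and its other polar curves are horizontal or vertical.*

**Proof.** (i) Put $K=\mathbf C(p)$. The kernel of the map $F\otimes F\to F\otimes_KF$ is generated by $p(x)-p(y)$. Since $W$ has infinite rank, the image $\bar N$ of $N_p$ is non-zero. For $h\in L$ we have $(h(x)-h(y))N_p=(p(x)-p(y))N_h$, so
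$$(h\otimes1)\bar N=(1\otimes h)\bar N.\tag{4.3}$$
Hence the $K$-span of the left factors in a shortest expression for $\bar N$ is a non-zero vector space over $L$. Its dimension over $K$ is at most $s$, which proves (i).

(ii) The algebra $L\otimes_KL$ is a product of fields, one for each component of the curve $p(x)=p(y)$. Let $e\in L\otimes L$ represent the idempotent of the diagonal component. By (4.3), $\bar N$ lies in $e(F\otimes_KF)$, which maps isomorphically onto $F\otimes_LF$.

Write the image of $\bar N$ as $p'\rho$, and let $\rho=\sum_{i=1}^rf_i\otimes g_i\ne0$ be a shortest expression. Then $r[L:K]\le s$ by the proof of (i). Also $N_p-e\,p'(x)g(y)^Tf(x)$ is divisible by $p(x)-p(y)$ in $F\otimes F$. This gives the formula for $W$, with
$$\kappa=\frac{e\,p'(x)}{p(x)-p(y)}.$$
The factor $e$ cancels the poles on the other components.

By (4.1), the image of $N_h$ in $F\otimes_LF$ is a derivation in $h$, so it equals $h'\rho$. The last identity of (4.1) then gives $p''\rho=\delta(p'\rho)$, so $\delta\rho=0$. This is equivalent to the two differential equations in (4.2).

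Finally, $p'\sum_i f_ig_i=N_p(x,x)=0$. Since $F$ is an integral domain, $r\neq1$. □

Kernels of the form $\kappa g^Tf$ on Riemann surfaces, and their finite-rank commutators, are studied in [2].

We now attach three integers to a point $b\in C$ with local coordinate $u$. Let $m_b$ be the order at $b$ of the differential $dx=dp/p'$. The operator $Tz=z'+z\mathbf A$ acts on rows with entries in $\mathbf C((u))$; let $d_b\le r$ be the dimension of its null space.

Up to a scalar unit, $T=u^{-m_b-1}\theta$, where $\theta$ is $\vartheta=u\,d/du$ plus a matrix. By the cyclic vector lemma [17], a meromorphic change of basis gives
$$\theta z=\Bigl(\vartheta z_1-z_2,\ \dots,\ \vartheta z_{r-1}-z_r,\ \vartheta z_r+\sum_ja_jz_j\Bigr).\tag{4.4}$$
Let $\iota_b\geq0$ be the highest order of a pole among the $a_j$. Fuchs's criterion, which holds for both formal and convergent series, says that $b$ is at worst a regular singular point if and only if $\iota_b=0$.

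The next proof combines Malgrange's index calculation [16] with the commensurable subspaces of Tate [18].

**Lemma 4.2.** *For every finite subset $\Sigma$ of $C$,*
$$\Delta:=\sum_{b\in\Sigma}\bigl(r(m_b+1)+\iota_b-d_b\bigr)\le1.\tag{4.5}$$

**Proof.** Let $\mathcal Z=\bigoplus_{b\in\Sigma}\mathbf C((u))^r$, and let $\mathcal Z_N=\bigoplus_b u^N\mathbf C[[u]]^r$ in the bases of (4.4). Call a subspace $X$ *commensurable* if $\mathcal Z_N\subset X\subset\mathcal Z_{-N}$ for some $N$. For such $X$, put
$$\mathrm{vol}\,X=\dim X/\mathcal Z_N-\dim\mathcal Z_0/\mathcal Z_N.$$

The operator $\vartheta^r+\sum_j a_j\vartheta^{j-1}$ takes $u^k$ to $(\pi(k)+O(u))u^{k-\iota_b}$, where $\pi$ is a non-zero polynomial. So for large $N$, $\theta$ maps $(u^N\mathbf C[[u]])^r$ bijectively onto $(u^N\mathbf C[[u]])^{r-1}\oplus u^{N-\iota_b}\mathbf C[[u]]$. Hence $T$ is injective on $\mathcal Z_N$ and increases its volume by $\sum_b(r(m_b+1)+\iota_b)$.

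For commensurable $X\supset\mathcal Z_N$, the surjection $X/\mathcal Z_N\to TX/T\mathcal Z_N$ has a kernel of dimension at most $\sum_b d_b$. So $TX$ is commensurable, and
$$\mathrm{vol}\,TX\geq\mathrm{vol}\,X+\Delta.\tag{4.6}$$

A matrix kernel $\Theta$ on $C\times C$ acts from $\mathcal Z$ to $L^r$ by
$$z\mapsto\sum_{b\in\Sigma}\mathrm{Res}_{y=b}\,z(y)\Theta(x,y)\,dy.$$
Let $\Pi$ be the operator with kernel $\kappa I$. Near $(b,b')\in\Sigma\times\Sigma$, in local coordinates $(u,v)$, we have
$$\kappa\,dy=\Bigl(\frac{\delta_{bb'}}{u-v}+\frac{H(u,v)}{(uv)^k}\Bigr)dv$$
with $H$ holomorphic. Thus $\Pi$ annihilates $\mathcal Z_N$ for large $N$, and the poles of $\Pi z-z$ on $\Sigma$ have order at most $k$. Hence $X=\ker\Pi$ is commensurable.

The operator $\partial_x^n-(-\partial_y)^n$ is $\delta$ times a sum of $n$ monomials in $\partial_x$ and $\partial_y$. By (2.1), it takes $W$ to a kernel of rank at most $n$. By (4.2),
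$$\bigl(\partial_x^n-(-\partial_y)^n\bigr)(\kappa g^Tf)=g(y)^T\Theta_n(x,y)f(x)$$
therefore has rank at most $n+c$, where $c=2\,\mathrm{rank}\,E$. The $f_i\otimes g_j$ are part of a basis of $F\otimes F$ over $L\otimes L$. Hence $\Theta_n$ is a sum of at most $n+c$ products $\beta(y)\alpha(x)$, with $\beta$ a column and $\alpha$ a row over $L$.

Integration by parts under the residue shows that $\Theta_n$ is the kernel of $T^n\Pi-\Pi T^n$. This operator therefore vanishes on a commensurable subspace $X_n\subset X$ of codimension at most $n+c$, and then $T^nX_n\subset X$. By (4.6),
$$\mathrm{vol}\,X\geq\mathrm{vol}\,T^nX_n\geq\mathrm{vol}\,X-n-c+n\Delta.$$
Letting $n\to\infty$, we obtain (4.5). □

**Proposition 4.3.** *The field $L$ is $\mathbf C(x)$, or $\mathbf C(e^{cx})$, or the field of elliptic functions for some lattice.*

**Proof.** If $m_b\geq1$, then (4.5) with $\Sigma=\{b\}$ gives $r\le1$, contrary to Lemma 4.1. So $dx$ has no zeros. Its divisor has degree $2\,\mathrm{genus}(C)-2$, which leaves three cases:

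- $C$ is a sphere and $dx$ has one double pole;
- $C$ is a sphere and $dx$ has two simple poles;
- $C$ is a torus and $dx$ is holomorphic.

In the first two cases $L=\mathbf C(u)$, with $u'=1$ or $u'=cu$. In the third, $L=\mathbf C(u,u')$, where $u$ satisfies Weierstrass's equation and so is a translate of $\wp$. □

## 5. Elliptic kernels

In this section we determine the third family and complete the proof of Theorem 2.1. Hankel operators with symbols from Lamé's equation appear in [7], in connection with $\tau$ functions. We use Weierstrass's functions as in [21], and put
$$k_{\alpha,\gamma}(x)=e^{\gamma x}\frac{\sigma(x+\alpha)}{\sigma(x)},\qquad k_{\alpha,\gamma}(x+\omega)=e^{\gamma\omega+\alpha\eta(\omega)}k_{\alpha,\gamma}(x)\quad(\omega\in\Lambda),$$
where $\eta(\omega)=\zeta(x+\omega)-\zeta(x)$.

**Lemma 5.1.** *(i) The entire members of $\mathcal M$ are the exponential polynomials.*

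*(ii) Every function on $\Lambda$ whose translates span a finite-dimensional space is the residue function of a member of $\mathcal B_0$.*

*(iii) The space $\mathcal B_0$ is spanned by the $k_{\alpha,\gamma}$ and their derivatives with respect to $\alpha$ and $\gamma$.*

**Proof.** (i) The entire vector functions with given constant matrix multipliers form a finite-dimensional space, by Montel's theorem. This space is stable under differentiation, so it consists of exponential polynomials.

(ii) The residue of $k_{\alpha,\gamma}$ at $\omega$ is $\sigma(\alpha)e^{\gamma\omega+\alpha\eta(\omega)}$. By Legendre's relation, $\omega$ and $\eta(\omega)$ form a basis of $\mathrm{Hom}(\Lambda,\mathbf C)$. So derivatives in the parameters give every product of a character and a polynomial on $\Lambda$. At the zeros of $\sigma$ we use l'Hôpital's rule.

(iii) Subtract a combination with the same residues, and use (i) together with $k_{0,\gamma}=e^{\gamma x}$. □

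**Proposition 5.2.** *If $\phi$ and $\psi$ are real analytic and satisfy (iii) of Theorem 2.1, then $W$ is integrable in $\wp$.*

**Proof.** We have
$$\wp(x)-\wp(y)=-\frac{\sigma(x+y)\sigma(x-y)}{\sigma(x)^2\sigma(y)^2}.$$
The same identity at $(x+\alpha/2,\,y-\alpha/2)$ shows that $\sigma(x+y)\sigma(x-y+\alpha)$ has rank two, with factors entire in $\alpha$. Hence $(\wp(x)-\wp(y))\beta(\pm(x-y))$ has finite rank for every $\beta\in\mathcal B_0$.

Write $k_1$, $k_2$ and $k_{12}$ for the functions with parameters $(\alpha_1,\gamma_1)$, $(\alpha_2,\gamma_2)$ and their sum. Comparison of multipliers and residues in $x$ gives the classical identity
$$\sigma(\alpha_1+\alpha_2)k_1(x)k_2(y)=\sigma(\alpha_1)k_{12}(x)k_2(y-x)+\sigma(\alpha_2)k_{12}(y)k_1(x-y).$$
We differentiate in the parameters, again using l'Hôpital's rule. It follows that $\phi_0\otimes\psi_0$ is a finite sum of terms $G(x)\beta(y-x)$ and $G(y)\beta(x-y)$, with $G$ meromorphic and $\beta\in\mathcal B_0$.

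Each such term is $\delta$ of the term obtained on replacing $G$ by a primitive in $F$. Also $[\phi\otimes\psi]=[\phi_0\otimes\psi_0]$ in the notation of Lemma 2.2. So there is a kernel $W_1$ such that $\delta W_1=-\phi\otimes\psi$ just above the axis, and such that $N_1=(\wp(x)-\wp(y))W_1$ has finite rank.

By Cauchy's theorem, $W-W_1$ is invariant under simultaneous translation. Thus
$$\bigl(\wp(x+t)-\wp(y+t)\bigr)(W-W_1)(x,y)=\bigl(\wp(x+t)-\wp(y+t)\bigr)W(x+t,y+t)-N_1(x+t,y+t).$$
Let $t\to\infty$ along a sequence that tends to $0$ in $\mathbf C/\Lambda$. The first term on the right tends to zero almost everywhere, so $(\wp(x)-\wp(y))(W-W_1)$ has finite rank. □

**Proposition 5.3.** *If the field $L$ of section 4 is the field of elliptic functions for $\Lambda$, then (iii) of Theorem 2.1 holds.*

**Proof.** *Monodromy.* Here every $m_b=0$, so (4.5) reads $\sum_b(r-d_b+\iota_b)\le1$. If $d_b=r$, then the system is formally trivial at $b$, and $\iota_b=0$. Hence $\iota_b=0$ for all $b$, and $d_b=r$ except possibly at one point, where $d_b=r-1$.

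So the solutions of the systems in (4.2) have moderate growth, and formal Laurent solutions converge. The local monodromy is therefore trivial except at one point of $\mathbf C/\Lambda$. There it is a commutator $\tau=M_1M_2M_1^{-1}M_2^{-1}$ with $\mathrm{rank}(\tau-I)\le1$, where $M_1$ and $M_2$ generate the monodromy group.

By the theorem of Laffey and Guralnick [10], two complex matrices with $\mathrm{rank}(M_1M_2-M_2M_1)\le1$ are simultaneously triangularizable. So $\tau-I$ is strictly triangular, and
$$(\tau-I)M(\tau-I)=\mathrm{trace}\bigl(M(\tau-I)\bigr)(\tau-I)=0\tag{5.1}$$
for all $M$ in the monodromy group.

Write $\mathrm{var}_b$ for the change of a function on continuation once around $b\in\mathbf C$. By (5.1), the variation of any branch of $f$ about any point is single valued, and hence meromorphic, on $\mathbf C$. The same holds for $g$.

*A residue formula.* Let $V=\sum_i Lf_i$ and $V^*=\sum_i Lg_i$. The class $[\phi\otimes\psi]$ is represented by $-g^T\Theta_1f\in V\otimes V^*$. Hence there are non-zero polynomials $P$ and $Q$ with
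$$v=P(\partial)\phi\in V,\qquad w=Q(\partial)\psi\in V^*.$$

The factors in a shortest expression for $E$ satisfy linear systems with constant coefficients, whose inhomogeneous terms are factors of $\delta E$. So all the functions in (4.2) continue along every path that avoids a certain finite union of cosets of $\Lambda$.

Put $U=P(\partial_x)Q(\partial_y)W$, so that $\delta U=-v\otimes w$. Let a tilde denote a fixed linear combination of continuations in $x$. Suppose that $\tilde v$ is meromorphic at $b$, with principal part $\mu(\partial)(x-b)^{-1}$. We integrate $\delta\tilde U$ along a loop $(x+t,y+t)$ on which $x+t$ circles $b$, with $y$ generic. This gives
$$P(\partial_x)Q(\partial_y)\bigl(\kappa\,g^T\mathrm{var}_b\tilde f+\mathrm{var}_b\tilde E\bigr)=-2\pi i\,\bigl(\mu(-\partial)w\bigr)(y-x+b).\tag{5.2}$$

*Removal of the branching.* Let the tilde denote the variation of a branch about some point. Then $\tilde f$ is meromorphic on $\mathbf C$, so $\tilde v\in\mathcal M$, and the left-hand side of (5.2) has finite rank. Therefore $\mu(-\partial)w\in\mathcal E$. Since $w\notin\mathcal E$, we have $\mu=0$.

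Thus $\tilde v$ is entire, and so belongs to $\mathcal E$ by Lemma 5.1. All these $\tilde v$ lie in one finite-dimensional space, so one polynomial in $\partial$ annihilates them all. After multiplying $P$ by this polynomial, we have that $v$ is single valued, and hence $v\in\mathcal M$. In the same way we arrange that $w\in\mathcal M$. Neither $v$ nor $w$ is entire.

*The poles.* Let $v$ have principal part $\mu_b(\partial)(x-b)^{-1}$ at a pole $b$, and let $w$ have principal part $\nu_{b'}(\partial)(y-b')^{-1}$ at a pole $b'$. Apply (5.2) with $\tilde v=v$, and put $\xi=y-x+b-b'$. Along $\xi=0$, the right-hand side has the non-zero principal part
$$-2\pi i\,\mu_b(-\partial)\nu_{b'}(\partial)\,\xi^{-1}.$$

The bracket on the left is regular at generic points of that line unless $b-b'\in\Lambda$. In that case it has at most a simple pole, and the residue is constant, because it pairs solutions of adjoint systems. Hence $b-b'\in\Lambda$, and $\mu_b(-z)\nu_{b'}(z)$ is a constant multiple of $P(-z)Q(z)$.

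So all the poles of $v$ and $w$ lie in one coset $a+\Lambda$. All the $\mu_b$ are multiples of one polynomial $\mu$, and all the $\nu_{b'}$ are multiples of one polynomial $\nu$, where $\mu(-z)\nu(z)=P(-z)Q(z)$. By Lemma 5.1 there exist $\phi_0,\psi_0\in\mathcal B_a$ such that $v-\mu(\partial)\phi_0$ and $w-\nu(\partial)\psi_0$ belong to $\mathcal E$. This is (iii), with $R=\mu/P$. □

**Proof of Theorem 2.1.** The conditions are sufficient by Propositions 2.3 and 5.2. Conversely, suppose that $W$ is integrable in some variable. By section 3, the variables in which it is integrable are the non-constant elements of $L$. Proposition 4.3 identifies $L$, and Propositions 2.3 and 5.3 give (i), (ii) or (iii). □

When $\phi=\psi$, the uniqueness of $R$ in (i) and (ii) gives the symmetries in the table of section 1. In (iii) we have $\psi_0\equiv R(\partial)R(-\partial)\phi_0$. Comparison of principal parts shows that $R(z)R(-z)$ is constant, and we can normalize it to be $1$.

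**Examples.** (i) The function $\phi=e^{-x}\,\mathrm{dn}\,x$ belongs to $\mathcal B_{iK'}$ for $\Lambda=2K\mathbf Z+2iK'\mathbf Z$. So $\Gamma_\phi^2$ is integrable in $\mathrm{sn}^2x$, but neither in $x$ nor in any $e^{cx}$.

(ii) The Gaussian $\phi=e^{-x^2}$ arises from the real Ginibre ensemble [8]. It satisfies $x\phi=R(\partial)\phi$ with $R=-z/2$, which is not even. Condition (ii) of the theorem fails by inspection, and (iii) fails for every entire $\phi\notin\mathcal E$. So $\Gamma_\phi^2$ is integrable in no variable.

(iii) Let $\phi=\sum_k a_ke^{-(\beta+k)x}$ and $\psi=\sum_k b_ke^{-(\beta+k\theta)x}$ be entire and non-terminating, with $\beta,\theta>0$. Comparison of exponents excludes condition (i), and shows that condition (ii) requires $c\in\mathbf Z\cap\theta\mathbf Z$. So for irrational $\theta$, the product is integrable in no variable. This applies to Wright's generalized Bessel kernel, for which Zhang [22] obtained integrable forms when $\theta$ is rational.

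## 6. Tracy–Widom kernels and differential equations

In this section we specialize to numerators of rank two. We write $f\wedge g$ for the kernel $f(x)g(y)-g(x)f(y)$. Put $S_c(x)=(2/c)\sinh(cx/2)$, with $S_0(x)=x$. If $\ell_1$ and $\ell_2$ solve $\ell''=c^2\ell/4$ and have Wronskian $\omega=\ell_1\ell_2'-\ell_1'\ell_2$, then
$$\ell_2\wedge\ell_1=\omega S_c(x-y).$$

**Theorem 6.1.** *Let $\phi=\psi\notin\mathcal E$ be real. Then $W$ is a Tracy–Widom kernel if and only if there exist $c\geq0$ and independent real solutions $\ell_1,\ell_2$ of $\ell''=c^2\ell/4$ such that one of the following holds:*

*(i) $\phi=A/\ell_1$, where $A$ is a real analytic solution of $\ell_1A''=\ell_2A$ with $(A\wedge A')(x+t,y+t)\to0$ as $t\to\infty$;*

*(ii) $\phi=e^{ax}/\ell_1$ for some real $a$.*

*In case (i),*
$$W(x,y)=\frac{A(x)A'(y)-A'(x)A(y)}{\omega S_c(x-y)}.\tag{6.1}$$

**Proof.** Suppose that (1.2) holds. Lemma 4.1 with $s=2$ gives $L=\mathbf C(p)$. So by Proposition 4.3, $p$ is a Möbius function of $x$ or of $e^{cx}$. Since $p$ is real, $\bar c=\pm c$, and since $p$ is injective, $c$ is not imaginary.

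After absorbing factors into $A$ and $B$, we have $S_c(x-y)W=A\wedge B$ with $c\geq0$ and with $A$ and $B$ real analytic. For any basis $\ell_1,\ell_2$ with $\omega=1$, (2.1) gives
$$A'\wedge B+A\wedge B'=\ell_1\phi\wedge\ell_2\phi.\tag{6.2}$$
The right-hand side is a decomposable bivector, so $A,B,A',B'$ are linearly dependent. After a unimodular change of $(A,B)$, we can assume that $A'=aA+bB$.

The left-hand side of (6.2) is then $A\wedge(B'+aB)$. So we can choose the basis such that
$$A=\ell_1\phi,\qquad B'+aB=\ell_2\phi.$$
If $b=0$, we obtain (ii). If $b\neq0$, then $A''=(a^2\ell_1+b\ell_2)\phi$ and $A\wedge A'=b\,A\wedge B$. This gives (i), with $a^2\ell_1+b\ell_2$ in place of $\ell_2$.

Conversely, in case (i) we have $\delta(A\wedge A')=-\omega S_c(x-y)\,\phi\otimes\phi$. So the difference of the two sides of (6.1) is translation invariant and tends to zero; hence it vanishes.

In case (ii), take $\omega=1$ and $q=\ell_2/\ell_1$. Then
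$$S_c(x-y)\int_0^T\phi(x+t)\phi(y+t)\,dt=B_T\wedge e^{ax},\qquad B_T(x)=\int_0^Te^{a(x+2t)}q(x+t)\,dt.$$
The limit as $T\to\infty$ is real and antisymmetric, and has rank at most two. □

In case (i), the equation is $A''=qA$, where $q$ is a non-constant Möbius function of $x$ or of $e^{cx}$. The possibilities are as follows.

| $q$ | Solutions |
|---|---|
| $\beta+\gamma x$ | Airy |
| $\beta+\gamma/(x+s)$ | Whittaker, or Bessel of order one |
| $\beta+\gamma e^{\pm cx}$ | Bessel or modified Bessel |
| $\beta+\gamma/(e^{cx}+s)$ | Gauss hypergeometric |

Case (ii) includes Carleman's operator. Many of these examples occur in [4, 5]. The same equations arose in [5] from a different problem, that of finding Hankel operators which commute with second-order differential operators.

The next result shows that the Loewner condition of [6], of which the hypothesis of [3, Proposition 2.2] is the linear case, is also necessary. The proof adapts the realization argument of interpolation theory.

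**Proposition 6.2.** *Suppose that a non-zero real kernel $(A\wedge B)/(x-y)$ equals $\sum_{j=1}^n\Gamma_{\phi_j}^2$ with real $\phi_j$. Then $v=\mathrm{col}[A,B]$ satisfies*
$$v'=\begin{bmatrix}0&-1\\1&0\end{bmatrix}\Omega(x)v,$$
*where $\Omega$ is a real symmetric rational matrix function of degree at most $n$, with $\Im\Omega(z)\geq0$ for $\Im z>0$.*

**Proof.** Let $\Phi=\mathrm{col}[\phi_j]$ and $w=\mathrm{col}[B',-A']$. Testing $\delta(A\wedge B)=-(x-y)\langle\Phi(x),\Phi(y)\rangle$ against smooth functions of $y$ shows that $w$ is locally square integrable. This identity says that, for each real $z_0$, the kernel
$$\langle w(x),v(y)\rangle+\langle\Phi(x),(y-z_0)\Phi(y)\rangle\tag{6.3}$$
is symmetric.

Consider the span of the essential range of $(v,w,\Phi,x\Phi)$, and vectors in it of the form $(0,w_0,\xi,z_0\xi)$. By (6.3), the vectors $\xi$ for distinct values of $z_0$ are orthogonal. So we can choose $z_0$ for which $\xi$ must be zero. Then $w_0$ is orthogonal to all $v(y)$, so $w_0=0$ as well.

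Hence $(v,(x-z_0)\Phi)\mapsto(w,\Phi)$ is a well-defined symmetric linear map. Extend it to a real symmetric matrix with blocks $\Omega_0,G,G^T,H$. On eliminating $\Phi$, we obtain $w=\Omega v$, where
$$\Omega(z)=\Omega_0+G\bigl((z-z_0)^{-1}I-H\bigr)^{-1}G^T.\qquad\square$$

## 7. Invariant subspaces for the soft and hard edges

In this section we pass from the half-line to projections on $L^2(\mathbf R)$. A non-zero closed subspace is *simply invariant* if the translations $f\mapsto f(\cdot+t)$ $(t\geq0)$ map it into itself and the images have zero intersection.

**Theorem 7.1.** *Let $\mathcal K$ be a simply invariant subspace of $L^2(\mathbf R)$. The orthogonal projection onto $\mathcal K$ has a continuous Tracy–Widom kernel if and only if, after a change of variable $x\mapsto\alpha x+\beta$ with $\alpha>0$, its kernel is (1.1) on $\mathbf R^2$ with*
$$\phi=\psi=\mathrm{Ai}(x)\qquad\text{or}\qquad\phi=\psi=e^{-x}J_\nu(e^{-x})\quad(\nu>-1).$$

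**Proof.** These two kernels have the stated properties, by Theorem 6.1 and the unitarity of the Airy and Hankel transforms; see [3].

Conversely, the Beurling–Lax theorem [11] gives $\mathcal K=\phi*L^2(-\infty,0)$, where $\phi$ is a tempered distribution with $|\hat\phi|=1$. The projection $W$ satisfies
$$\langle W\chi,\chi\rangle=\int_0^\infty\Bigl|\int\overline{\phi(x+t)}\chi(x)\,dx\Bigr|^2dt.$$
Let $\chi$ tend to a point mass. Since the kernel is continuous, $\phi\in L^2(b,\infty)$ for every $b$, and (1.1) holds with $\psi=\bar\phi$. The kernel is real, so we can take $\phi$ to be real, and clearly $\phi\notin\mathcal E$. We apply Lemma 3.1 and Theorem 6.1 on the half-lines $(b,\infty)$ as $b\to-\infty$. Thus $\phi$ is analytic on $\mathbf R$, and has one of the forms of Theorem 6.1 there.

*The case $c=0$.* Form (ii) has a real pole, so form (i) holds. Suppose that $\ell_1$ is not constant. After a translation, $(\partial^2-\beta)(x\phi)=\gamma\phi$, so $-i(\xi^2+\beta)\hat\phi'=\gamma\hat\phi$. Hence $\hat\phi=u_\pm+O(1/\xi)$ as $\xi\to\pm\infty$, with $|u_\pm|=1$. So $\phi$ differs by an $L^2$ function from a non-trivial combination of a point mass and the principal value of $1/x$, which contradicts continuity.

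Therefore $\phi''=(\gamma x+\beta)\phi$ with $\gamma\neq0$. Square integrability at $+\infty$ forces $\gamma>0$ and selects the Airy function.

*The case $c>0$.* Suppose that $\ell_1$ is not a multiple of $e^{cx/2}$. Then $1/\ell_1$ and $\ell_2/\ell_1$ are holomorphic functions of $e^{cx/2}$ near $x=-\infty$. By Frobenius's method in form (i), and directly in form (ii), $\phi$ is the sum of a function in $L^2(\mathbf R)$ and an exponential polynomial cut off to $(-\infty,0)$. The latter is tempered, so its Fourier transform is $O(1/\xi)$ at infinity. This contradicts $|\hat\phi|=1$.

So $\ell_1$ is a multiple of $e^{cx/2}$, and form (i) holds because $\phi\notin\mathcal E$. After an affine change of variable, $\phi$ is a multiple of $e^{-x}A$, where
$$A''=(\nu^2\mp e^{-2x})A\qquad(\nu^2\in\mathbf R).$$

If $\nu^2\geq1$, then square integrability selects the solution that decays at $+\infty$. If $\nu^2<1$, then $A$ has a leading part $A_0$ with $A_0''=\nu^2A_0$, and $(A\wedge A')(x+t,y+t)\to(A_0\wedge A_0')(x,y)$. This limit vanishes only when $A_0$ is a single real exponential.

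In either case, $A$ is a multiple of $J_\nu(e^{-x})$ or of $I_\nu(e^{-x})$, with real $\nu>-1$. The second of these is not tempered. In both the Airy and the Bessel cases, the condition $|\hat\phi|=1$ fixes the remaining constant up to sign. □
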